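\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}

\title[Completely decomposable Jacobians]{Completely decomposable abelian varieties and the degrees of elliptic coverings in every genus}
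\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which ways of gluing $g$ elliptic curves produce a Jacobian, and we show that the answer changes at genus $7$. For $g\le 6$ we determine all degrees $(d_1,\dots,d_g)$ of complementary elliptic coverings that have no small prime factor. For $g\geq 7$ only $O(T^\varepsilon)$ curves have coverings of such degrees $d_i\le T$ onto $g$ pairwise non-isogenous elliptic curves. If moreover the elliptic curves are glued along their $p$-torsion, where $p$ is a large prime, and the gluing satisfies an explicit generic condition, then the result is never a Jacobian. We deduce this from a case of the Zilber--Pink conjecture, which we prove for all subvarieties of $\cA_g$ over $\overline{\Q}$ of codimension greater than $g$.
\end{abstract}

\maketitle

\section{Introduction}
A complex abelian variety is completely decomposable if it is isogenous to a product of elliptic curves. Such varieties are dense in the moduli space $\cA_g$ of principally polarised abelian varieties. Each of them is a quotient $(E_1\times\dots\times E_g)/G$ of a product of complementary elliptic subvarieties by a finite \emph{gluing group} $G$. Fixing the group and moving the curves gives a $g$-dimensional special subvariety of $\cA_g$.

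Little is known about which of these subvarieties contain Jacobians. In \cite{ES}, Ekedahl and Serre asked whether completely decomposable Jacobians exist in every genus, and whether their genus is bounded. The largest genus found so far is $1777$ \cite{Auf}. Moonen and Oort \cite{MO} asked about families of positive dimension. For CM Jacobians of a fixed large genus, finiteness results come from work on the Coleman--Oort conjecture \cite{LZ,Che}.

In \cite{AB}, Auffarth and Bor\'owka asked for the possible degrees of the coverings $C\to E_i$. They gave the answer in genus $3$, in terms of least common multiples. Their construction relies on the fact that every indecomposable principally polarised threefold is a Jacobian.

For $g\geq7$ the problem is one of unlikely intersections, and the Zilber--Pink conjecture applies. Its arithmetic part is a lower bound for Galois orbits. For products of elliptic curves, such bounds have been obtained on \emph{curves} in $\cA_2$ by estimating heights \cite{DO,OAI}. These estimates use that the base has dimension one, so they do not apply to the Torelli locus.

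We study the question of \cite{AB} in all genera. The discrete data of a decomposition form a \emph{splitting} $\Pi$ of a symplectic lattice, and we write $\cE(\Pi)\subset\cA_g$ for the corresponding subvariety. The \emph{connectivity} $c(\Pi)$ is the least degree of the polarisation on a sum of some, but not all, of the $E_i$. Our first result is on existence.

\begin{thm}[see Theorem \ref{nonempty}]
Let $g\le6$ and let $U\subset\mathcal M_g(\C)$ be a non-empty open set. Then every $\cE(\Pi)$ with $c(\Pi)$ large enough contains the Jacobian of a curve of $U$.
\end{thm}

We prove this by combining equidistribution with a count of the quadrics through a canonical curve. The tangent space criterion goes back to Colombo and Pirola \cite{CP}, and the equidistribution argument to Clozel and Ullmo \cite{CU}. For density and equidistribution of such likely intersections see \cite{TT,EtS,Lik}. What we need here is a statement about each individual splitting.

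The main result goes in the opposite direction. Call a decomposition \emph{rigid at} a prime power $q$ if the automorphisms of the torsion of the $E_j$ that preserve $G$ all act by scalars on one of the groups $E_i[q]$ (see Section \ref{modules}). For $g\ge7$, a proportion $1-O(1/p)$ of the gluings of prime level $p$ are rigid, by an explicit rank condition.

\begin{thm}[see Theorems \ref{count} and \ref{finite}]
Let $X\subset\cA_g$ be an irreducible subvariety over $\overline\Q$ of codimension greater than $g$. There is a finite union $\Sigma$ of proper special subvarieties of $\cA_g$ such that, for every $\varepsilon>0$:
\begin{enumerate}
\item only $O(T^\varepsilon)$ points of $X\setminus\Sigma$ have a decomposition with exponents $d_i\le T$;
\item only finitely many points of $X\setminus\Sigma$ have a decomposition that is rigid at a prime power $q\geq(\max d_i)^\varepsilon$.
\end{enumerate}
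\end{thm}

Part (2) proves the Zilber--Pink conjecture, in Pink's form, for these special subvarieties. It needs no hypothesis on the boundary of $X$, on heights or on complex multiplication. Part (1) follows the Pila--Zannier method as developed in \cite{HP,DR}. The additional idea for (2) is that a rigid gluing forces the Galois group to act by scalars on $E_i[q]$. Ramification at the prime dividing $q$ then produces a large Galois orbit, and no height estimate is required.

To state the application to curves, call $\bd=(d_1,\dots,d_g)$ \emph{admissible} if each entry divides the least common multiple of the others. Put
\[
\gamma(\bd)=\min_{I}\ \gcd\bigl(\lcm_{i\in I}d_i,\ \lcm_{i\notin I}d_i\bigr),
\]
where $I$ runs over the proper non-empty subsets of $\{1,\dots,g\}$.

\begin{thm}[see Theorem \ref{curves} and Corollary \ref{prime}]
For every $g\ge2$ there is $N$ such that the following holds for tuples $\bd$ whose entries have no prime factor less than $N$.
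\begin{enumerate}
\item If $g\le6$, some curve of genus $g$ has complementary elliptic coverings of degrees $\bd$ if and only if $\bd$ is admissible and $\gamma(\bd)>1$.
\item For such $\bd$, there is a family of positive dimension of these curves with pairwise non-isogenous $E_i$ if and only if $g\le5$.
\item If $g\geq7$, the number of these curves with pairwise non-isogenous $E_i$, summed over all $\bd$ with $d_i\le T$, is $O(T^\varepsilon)$. None of them has a rigid gluing of prime level.
\end{enumerate}
\end{thm}

These results do not settle the questions of Ekedahl and Serre. The constant $N$ depends on $g$ and is not explicit. For gluings that are not rigid we obtain the bound $O(T^\varepsilon)$ but not finiteness (see Question \ref{quest}).

Section \ref{prelim} sets up splittings and finds their exponents. Section \ref{modules} studies rigid gluing groups and their fields of definition. We prove the existence theorem in Section \ref{exist}, and the counting and finiteness theorems in Section \ref{number}. Section \ref{appl} contains the consequences for curves.

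\section{Preliminaries on completely decomposable abelian varieties}\label{prelim}
Fix $g\geq2$. Let $\Lambda=\Z^{2g}$ with its standard symplectic form $\omega$, and let $\Gamma=\Sp(\Lambda)$. We view the Siegel space $\fh_g$ as the set of complex structures on $\Lambda_\R$ for which $\omega$ is a polarisation. It is open in the Grassmannian $\mathrm{LG}$ of Lagrangian subspaces of $\Lambda_\C$. Let $\pi:\fh_g\to\cA_g$ be the quotient by $\Gamma$.

A \emph{splitting} $\Pi$ is an orthogonal decomposition $\Lambda_\Q=V_1\oplus\dots\oplus V_g$ into symplectic planes. The points of $\fh_g$ for which all $V_i\otimes\R$ are complex lines form a polydisc $P_\Pi\cong\fh_1^g$. Its image
\[\cE(\Pi):=\pi(P_\Pi)\]
is a special subvariety of dimension $g$. For $\tau\in P_\Pi$, the planes define elliptic curves $E_1,\dots,E_g$ in $A=\pi(\tau)$. We call them a \emph{decomposition} of $A$. Their symmetric idempotents are the projections $\epsilon_i$ onto the $V_i$, so $\sum\epsilon_i=1$. Every system of $g$ complementary elliptic curves arises in this way.

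For $I\subset\{1,\dots,g\}$ write $V_I=\bigoplus_{i\in I}V_i$, $\epsilon_I=\sum_{i\in I}\epsilon_i$ and $\Lambda_I=\Lambda\cap V_I$. Let $d_I$ be the square root of the determinant of $\omega$ on $\Lambda_I$. Since $\Lambda$ is unimodular and $\Lambda_I$ is primitive, $\epsilon_I\Lambda$ is the dual lattice of $\Lambda_I$. Hence
\begin{equation}\label{index}
[\epsilon_I\Lambda:\Lambda_I]=d_I^2.
\end{equation}
The number $d_i=d_{\{i\}}$ is the \emph{exponent} of $E_i$, and $\epsilon_i\Lambda=d_i^{-1}\Lambda_i$. The \emph{connectivity} $c(\Pi)$ is the minimum of $d_I$ over proper non-empty $I$. If $c(\Pi)=1$, then every point of $\cE(\Pi)$ is a polarised product, and so it is not the Jacobian of a smooth curve.

\begin{proposition}\label{exponents}
Put $l_I=\lcm_{i\in I}d_i$. The exponents of a splitting are admissible, and every prime factor of $d_I$ divides $\gcd(l_I,l_{I^c})$. Conversely, every admissible $\bd$ is the tuple of exponents of a splitting with $c(\Pi)=\gamma(\bd)$.
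\end{proposition}
\begin{proof}
The endomorphism $l_I\epsilon_I$ is integral, and $\epsilon_I=1-\epsilon_{I^c}$. So both $l_I$ and $l_{I^c}$ annihilate $\epsilon_I\Lambda/\Lambda_I$. This gives the claim on prime factors. For $I=\{i\}$ the group is $(\Z/d_i)^2$, which gives admissibility.

For the converse, let $v=(1/d_1,\dots,1/d_g)$ and $M=\Z^g+\Z v$. Let $M^*$ be the dual of $M$ for the dot product. The lattice $M\oplus M^*$ with the form $x\cdot y'-x'\cdot y$ is unimodular, so we may identify it with $\Lambda$. Take the splitting by the coordinate planes $(x_i,y_i)$.

The group $\epsilon_IM/\Z^I$ is cyclic of order $l_I$, generated by $\epsilon_Iv$. Its subgroup $(M\cap\Q^I)/\Z^I$ is generated by $l_{I^c}\epsilon_Iv$. Therefore
\[[\epsilon_IM:M\cap\Q^I]=\gcd(l_I,l_{I^c}).\]
The lattices $M^*\cap\Q^I\subset\epsilon_IM^*$ are the duals of these two, so they have the same index. By \eqref{index} we get $d_I=\gcd(l_I,l_{I^c})$. For $I=\{i\}$ this is the given $d_i$, because $\bd$ is admissible.
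\end{proof}

Let $\mathcal F\subset\fh_g$ be Siegel's fundamental domain. The next lemma is of the same kind as the bounds in \cite{Orr,DO}, and it has a short direct proof.

\begin{lemma}\label{height}
If $\tau\in\mathcal F\cap P_\Pi$, then the entries of the integer matrix $d_i\epsilon_i$ are $O_g(d_i^{2g})$.
\end{lemma}
\begin{proof}
All constants depend only on $g$. Give $\Lambda_\R$ the Euclidean norm of the polarisation at $\tau$. For a period matrix $\tau_1+\sqrt{-1}\,\tau_2$ its square is $\tau_2^{-1}[m+\tau_1n]+\tau_2[n]$. On $\mathcal F$ the matrix $\tau_1$ is bounded, and $\tau_2$ is Minkowski reduced and bounded below.

Order the standard basis $e_1,\dots,e_{2g}$ according to the coordinates $m_g,\dots,m_1,n_1,\dots,n_g$. Then the Gram--Schmidt basis $e_j^*$ is related to it by a bounded unipotent matrix, and the lengths $a_j=\|e_j^*\|$ satisfy $a_j\ll a_{j+1}$.

Put $d=d_i$. The operator $f=d\epsilon_i$ is self-adjoint of norm $d$. For $k\le r$ we have $\|fe_k\|\ll da_r$, while a lattice vector outside the span of $e_1,\dots,e_r$ has length $\gg a_{r+1}$. So there is a constant $b$ such that $f$ preserves this span whenever $a_{r+1}>b\,d\,a_r$. In that case $f$ also preserves its orthogonal complement.

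It follows that the $(j,k)$ entry of $f$ in the basis $e^*$ vanishes unless $a_k/a_j\ll d^{2g-1}$. This entry is always at most $da_k/a_j$ in absolute value, so it is $O(d^{2g})$. The change of basis is bounded, and the lemma follows.
\end{proof}

\begin{lemma}\label{special}
Let $S\subsetneq\cA_g$ be a special subvariety. There is a number $N_S$ such that $c(\Pi)\le N_S$ for every decomposition of a point of $S$ into pairwise non-isogenous elliptic curves.
\end{lemma}
\begin{proof}
Fix a component $D$ of $\pi^{-1}(S)$ and let $M\subsetneq\Sp(\Lambda_\Q)$ be its generic Hodge group. Let $\tau\in D\cap P_\Pi$ have pairwise non-isogenous $E_i$. The Hodge group of $\tau$ lies in $M$. By \cite{Ima} it is the product of the Hodge groups of the $E_i$, so it has rank $g$.

Suppose that $M$ preserves a proper non-zero subspace $W\subset\Lambda_\Q$, and fix one. Then $W$ is a Hodge substructure at $\tau$, so $W=V_I$ for some $I$. The number $d_I$ depends only on $W$, and we are done.

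It remains to exclude that $M$ is irreducible over $\Q$. In that case its commutant is a division algebra in $\prod\End_\Q(E_i)$. It is thus a field that embeds in every $\End_\Q(E_i)$. Elliptic curves with the same CM field are isogenous, so this field is $\Q$ and $M$ is absolutely irreducible.

Choose a maximal torus of $\Sp_{2g}(\C)$ contained in $M(\C)$. Join two of its $2g$ weights on $\Lambda_\C$ if their difference is a root of $M$. This graph is connected, by irreducibility. The difference of any two distinct weights is a root of $\Sp_{2g}$, and the roots of $M$ form a closed subsystem. So the graph is complete and $M=\Sp_{2g}$, a contradiction.
\end{proof}

\section{Symplectic modules and rigid gluings}\label{modules}
The \emph{gluing group} of a decomposition is
\[
G=\ker(E_1\times\dots\times E_g\to A)=\Lambda/\textstyle\bigoplus_i\Lambda_i\ \subset\ \prod_i E_i[d_i].
\]
It is maximal isotropic and meets each factor trivially. It determines $\Pi$ up to $\Gamma$, so there are finitely many varieties $\cE(\Pi)$ with given exponents.

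Let $q>1$ be a prime power. We say that the decomposition, or $G$, is \emph{rigid at $q$} if there is an index $i$ with $q\mid d_i$ such that every element of $\prod_j\Aut(E_j[d_j])$ that preserves $G$ acts on $E_i[q]$ by a scalar.

We say that $G$ has \emph{level} $p$ if all $d_i$ equal a prime $p$, and we then omit the words ``at $p$''. Gluing groups of level $p$ are the Lagrangian subspaces of $(\F_p^2)^g$ that meet each of the $g$ planes trivially. Indeed, the preimage of such a subspace in $p^{-1}\Z^{2g}$ is unimodular for $p\omega$.

For a symmetric matrix $S$ over $\F_p$, consider the Lagrangian $G_S=\{(x,Sx)\}$, where the planes have coordinates $(x_i,y_i)$. It is a gluing group if each row of $S$ has a non-zero entry off the diagonal. A tuple of endomorphisms of the planes is a block matrix $\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ with diagonal blocks. It preserves $G_S$ exactly when
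\begin{equation}\label{linear}
c+eS=Sa+SbS.
\end{equation}
This is a linear system in $4g$ unknowns, and the scalars are solutions. So $G_S$ is rigid if the system has rank $4g-1$.

\begin{example}\label{theta}
Let $g\geq7$. Join two vertices by three paths of lengths $2$, $3$ and $g-4$. The resulting graph has $g$ vertices. It is connected and not bipartite, and it has no cycle of length less than $5$. Let $S$ be its adjacency matrix.

Each vertex $k$ has two neighbours $i,j$. They are not adjacent and have no other common neighbour, so the $(i,j)$ entry of \eqref{linear} gives $b_k=0$. The diagonal entries then give $c=0$. The remaining equations say that $e_i=a_j$ whenever $i$ and $j$ are adjacent. As the graph is connected and not bipartite, all $a_j$ and $e_i$ are equal. Hence \eqref{linear} has rank $4g-1$, and $G_S$ is rigid for every $p$.
\end{example}

\begin{lemma}\label{generic}
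For $g\geq7$, a proportion $1-O_g(1/p)$ of the Lagrangian subspaces of $(\F_p^2)^g$ are rigid gluing groups.
\end{lemma}
\begin{proof}
There are $\prod_{i=1}^g(p^i+1)$ Lagrangians, and $p^{g(g+1)/2}$ of them have the form $G_S$. By Example \ref{theta}, some minor of \eqref{linear} of size $4g-1$ is a non-zero polynomial over $\F_p$ in the entries of $S$. Its product with $\prod_{i<j}S_{ij}$ has degree bounded in terms of $g$. So this product vanishes on a proportion $O_g(1/p)$ of the matrices.
\end{proof}

We now turn to the arithmetic meaning of rigidity. The next lemma uses the classical description of the action of inertia on torsion points \cite{Ser}.

\begin{lemma}\label{inertia}
Let $E$ be an elliptic curve over a number field $L$ and let $q=p^k$. If the absolute Galois group of $L$ acts on $E[q]$ by scalars, then $[L:\Q]\geq q/48$.
\end{lemma}
\begin{proof}
Complete $L$ at a place above $p$. Pass to a finite extension $F$ over which $E$ has good or split multiplicative reduction. We can do so with absolute ramification index $e\le24[L:\Q]$ \cite[\S5.6]{Ser}. It suffices to show that $e\geq q/2$.

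Suppose that the reduction is ordinary or multiplicative. As a module for inertia, $E[q]$ is then an extension of $\Z/q$ by $\mu_q$. A scalar that is trivial on the quotient is trivial on $\mu_q$. So $F(\mu_q)/F$ is unramified, and $e\geq\varphi(q)\geq q/2$.

Suppose that the reduction is supersingular, and normalise the valuation by $v(F^\times)=\Z$. The $q^2(1-p^{-2})$ points of exact order $q$ lie in the formal group. They are the roots of the power series $[q](t)/[q/p](t)$, whose constant term is $p$. So their valuations add up to $e$. Each valuation is at least $1/\varphi(q)$, because $[F(E[q]):F]\le\varphi(q)$. Hence $e\geq q(1+1/p)$.
\end{proof}

\begin{proposition}\label{orbits}
There is $c_g>0$ such that $[\Q(x):\Q]\geq c_g\,q$ whenever $x\in\cA_g(\overline\Q)$ has a decomposition that is rigid at $q$.
\end{proposition}
\begin{proof}
The point $x$ has a model $A$ with rational $3$-torsion over an extension $L$ of $\Q(x)$ whose degree is bounded in terms of $g$. All endomorphisms of $A$ are defined over $L$ by \cite{Sil}. Hence so are the curves $E_j$ and the group $G$. The Galois group of $L$ therefore acts through elements of $\prod\Aut(E_j[d_j])$ that preserve $G$. By rigidity it acts by scalars on some $E_i[q]$, and Lemma \ref{inertia} applies.
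\end{proof}

\section{Non-emptiness in genus at most $6$}\label{exist}
Let $W_1,\dots,W_g$ be the coordinate planes of $\Lambda_\R$. Let $P_0\subset\fh_g$ be their polydisc and put $H=\prod\SL(W_i)\subset\Sp_{2g}(\R)$. For a splitting $\Pi$ choose $x_\Pi\in\Sp_{2g}(\R)$ with $x_\Pi W_i=V_i\otimes\R$. Then $P_\Pi=x_\Pi P_0$. The group $x_\Pi Hx_\Pi^{-1}$ is semisimple and defined over $\Q$. So $\Gamma x_\Pi H$ is a closed orbit of finite volume in $\Gamma\backslash\Sp_{2g}(\R)$.

We use the theorems of Dani--Margulis and Mozes--Shah in the following form.

\begin{theorem}[\cite{DM,MS}]\label{MS}
Let $H\subset\Sp_{2g}(\R)$ be connected, semisimple without compact factors, and contained in no proper parabolic subgroup. Let $\mu_n$ be the invariant probability measures on closed orbits $\Gamma x_nH$ of finite volume. After passing to a subsequence, $\mu_n$ converges to the invariant probability measure on a closed orbit $\Gamma xL$ of a closed connected group $L\supset H$. Moreover, there are $\gamma_n\in\Gamma$ with $x_nHx_n^{-1}\subset(\gamma_nx)L(\gamma_nx)^{-1}$.
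\end{theorem}

Our group $H$ preserves no non-zero isotropic subspace, so the theorem applies to it.

\begin{lemma}\label{equi}
Let $O\subset\Sp_{2g}(\R)$ be a non-empty open set. If $c(\Pi)$ is large enough, then $\Gamma x_\Pi H$ meets $O$.
\end{lemma}
\begin{proof}
Otherwise there are splittings $\Pi_n$ with $c(\Pi_n)\to\infty$ whose orbits miss $\Gamma O$. Apply Theorem \ref{MS} with $x_n=x_{\Pi_n}$. The limit measure gives no mass to $\Gamma O$, so $L\neq\Sp_{2g}(\R)$.

We have
\[
\mathfrak{sp}_{2g}(\R)=\operatorname{Lie}H\oplus\bigoplus_{i<j}W_i\otimes W_j,
\]
and the irreducible $H$-summands are pairwise non-isomorphic. So $\operatorname{Lie}L$ is the sum of $\operatorname{Lie}H$ and of the $W_i\otimes W_j$ indexed by the edges of a graph. For distinct $i,j,k$, the bracket of $W_i\otimes W_j$ and $W_j\otimes W_k$ is $W_i\otimes W_k$. As $L$ is proper, the graph is disconnected. Thus $L$ preserves $W_I=\bigoplus_{i\in I}W_i$ for some proper non-empty $I$.

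The subspace $\gamma_nxW_I$ is stable under $x_nHx_n^{-1}$, so it is a sum of planes of $\Pi_n$. In particular $xW_I$ is rational, and $c(\Pi_n)^2$ is at most the determinant of $\omega$ on $\Lambda\cap xW_I$. This bound does not depend on $n$, a contradiction.
\end{proof}

\begin{theorem}\label{nonempty}
Let $2\le g\le6$ and let $U\subset\mathcal M_g(\C)$ be non-empty and open in the analytic topology. If $c(\Pi)$ is large enough, then $U$ contains a family of dimension $g-\binom{g-2}{2}$ of curves with Jacobian in $\cE(\Pi)$. For $g\le5$, the elliptic curves of a very general member are pairwise non-isogenous.
\end{theorem}
\begin{proof}
Choose $C\in U$, not hyperelliptic if $g\geq3$. The periods of small deformations of $C$ inside $U$ form a submanifold $\widetilde U\subset\fh_g$ through a point $\tau_0$. Its conormal space at $\tau_0$ is the space $I_2\subset\operatorname{Sym}^2H^0(K_C)$ of quadrics through the canonical curve. This space has dimension $\binom{g-2}{2}$.

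An orthonormal basis $\eta_1,\dots,\eta_g$ of $H^0(K_C)$ splits $\Lambda_\R$ into orthogonal complex lines. It thus defines a polydisc $x_0P_0$ through $\tau_0$. The conormal space of the polydisc is spanned by the $\eta_i\eta_j$ with $i<j$. It consists of the quadrics through the $g$ coordinate points of $\mathbb P^{g-1}$. So $x_0P_0$ is transverse to $\widetilde U$ if no non-zero element of $I_2$ vanishes at all these points.

Since $\dim I_2\le g$, this condition holds on a non-empty Zariski open set of bases. For $g\le5$ we have $\dim I_2\le g-2$, and we require in addition that no non-zero element of $I_2$ vanishes at $g-2$ of the points. The unitary group is Zariski dense in $\GL_g(\C)$, so some orthonormal basis satisfies these conditions.

The differential of the $i$-th coordinate of the polydisc is a non-zero multiple of $\eta_i^2$. So the additional condition says that any two coordinates define a submersion $\widetilde U\cap x_0P_0\to\fh_1^2$ at $\tau_0$.

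These properties are stable under small perturbations. For all $x$ in a neighbourhood $O$ of $x_0$, the polydisc $xP_0$ therefore meets $\widetilde U$ transversally at some point, with the same submersion property if $g\le5$. By Lemma \ref{equi}, if $c(\Pi)$ is large then one of these polydiscs is a $\Gamma$-translate of $P_\Pi$. This gives the family. The last claim holds because isogenous pairs form a countable union of curves in $\fh_1^2$.
\end{proof}

For $g=2,3,4,5,6$ these families have dimensions $2,3,3,2,0$.

\section{The number of completely decomposable points}\label{number}
For an irreducible subvariety $W\subset\cA_g$, let $\langle W\rangle$ be the smallest weakly special subvariety containing it. Put $\delta(W)=\dim\langle W\rangle-\dim W$. A subvariety $W\subset X$ is \emph{weakly optimal} in $X$ if every strictly larger irreducible subvariety of $X$ has strictly larger $\delta$. We need three known results.

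\begin{enumerate}
\item[(A)] \emph{Ax--Schanuel} \cite{MPT}. Let $Z\subset\fh_g$ be an irreducible analytic set. Let $Y$ be its Zariski closure in $\mathrm{LG}$, and let $W$ be the Zariski closure of $\pi(Z)$. Then $\delta(W)\le\dim Y-\dim Z$.

\item[(B)] \emph{Finiteness of families} \cite[\S6]{DR}, whose hypothesis is (A). Given $X$, there are finitely many special subvarieties $\pi(D_1\times D_2)$, with the product induced by a factorisation of the adjoint group, that have the following property. For every weakly optimal $W\subset X$, the variety $\langle W\rangle$ is a fibre $\pi(D_1\times\{z\})$ of one of them.

\item[(C)] \emph{Counting} \cite[Cor.~7.2]{HP}. Let $\mathcal D\subset\R^m\times\R^n$ be definable in $\R_{\mathrm{an},\exp}$ and let $\varepsilon>0$. There is a constant $b$ with the following property. Suppose that, for some $B\ge 1$, more than $bB^\varepsilon$ points $z$ occur in pairs $(y,z)\in\mathcal D$ with $y$ rational of height at most $B$. Then there is a continuous path $(y(t),z(t))$ in $\mathcal D$ with $y$ semialgebraic and $z$ non-constant.
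\end{enumerate}

We also use that $\pi|_{\mathcal F}$ is definable in $\R_{\mathrm{an},\exp}$ \cite{PS}. From now on $X\subset\cA_g$ is a closed irreducible subvariety of codimension $r\geq1$.

\begin{lemma}\label{anomalous}
There is a finite union $\Sigma$ of proper special subvarieties of $\cA_g$ with the following property. If $Y\subset\mathrm{LG}$ is algebraic of dimension at most $r$, then $\pi$ maps every component of $Y\cap\pi^{-1}(X)$ of positive dimension into $\Sigma$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the union of the subvarieties in (B) other than $\cA_g$. Let $Z$ be a component as in the statement, and let $W\subset X$ be the Zariski closure of $\pi(Z)$. By (A) we have $\delta(W)\le r-1$.

Choose an irreducible $W'$ with $W\subset W'\subset X$ that is maximal subject to $\delta(W')\le r-1$. It is weakly optimal. We have $\dim\langle W'\rangle\le\dim X+r-1$, so $\langle W'\rangle$ is neither a point nor $\cA_g$. The adjoint group of $\cA_g$ is simple, so $\cA_g$ has no other fibres. By (B) we get $\langle W'\rangle\subset\Sigma$.
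\end{proof}

Fix such a $\Sigma$. Let $X(T)$ be the set of points of $X\setminus\Sigma$ that have a decomposition with all exponents at most $T$.

\begin{theorem}\label{count}
If $r\geq g$, then $X(T)$ is finite. If $r>g$, then $|X(T)|=O_{X,\varepsilon}(T^\varepsilon)$ for every $\varepsilon>0$.
\end{theorem}
\begin{proof}
The Zariski closure of $P_\Pi$ in $\mathrm{LG}$ is a product of $g$ projective lines. Let $r\geq g$. By Lemma \ref{anomalous}, every point of $P_\Pi$ above $X\setminus\Sigma$ is isolated in $P_\Pi\cap\pi^{-1}(X)$. So the algebraic variety $(X\cap\cE(\Pi))\setminus\Sigma$ is countable, hence finite. Only finitely many $\cE(\Pi)$ have exponents at most $T$. This proves the first claim.

Now let $r>g$. Let $\mathcal P$ be the variety of tuples $\epsilon=(\epsilon_1,\dots,\epsilon_g)$ of projections attached to orthogonal decompositions into symplectic planes. Consider the definable set
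\[
\mathcal D=\{(\epsilon,\tau)\in\mathcal P(\R)\times\mathcal F:\ \text{all $\epsilon_i$ are complex linear at $\tau$, and }\pi(\tau)\in X\setminus\Sigma\}.
\]
By Lemma \ref{height}, each point of $X(T)$ comes from a pair in $\mathcal D$ with $\epsilon$ rational of height $O(T^{2g})$. Suppose that the asserted bound fails. Then (C) gives a path $(\epsilon(t),\tau(t))$ in $\mathcal D$ with $\epsilon$ semialgebraic and $\tau$ non-constant.

The Zariski closure $R\subset\mathcal P(\C)$ of the image of $\epsilon$ has dimension at most $1$. A Lagrangian that is stable under a tuple in $\mathcal P(\C)$ is a sum of lines, one from each plane. So the Lagrangians that are stable under some tuple in $R$ lie in an algebraic set $Y$ of dimension at most $g+1\le r$.

The non-constant path $\tau(t)$ lies in $Y\cap\pi^{-1}(X)$, so it meets a component of positive dimension. By Lemma \ref{anomalous} it meets $\pi^{-1}(\Sigma)$. This contradicts the definition of $\mathcal D$.
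\end{proof}

\begin{theorem}\label{finite}
Suppose that $r>g$ and that $X$ is defined over $\overline\Q$. Let $\varepsilon>0$. Then only finitely many points of $X\setminus\Sigma$ have a decomposition that is rigid at a prime power $q\geq(\max d_i)^\varepsilon$, and the exponents of these decompositions are bounded.
\end{theorem}
\begin{proof}
Special subvarieties are defined over $\overline\Q$, so $X$ and $\Sigma$ are defined over a number field $K$. The finite set $X(T)$ is stable under $\Aut(\C/K)$. Hence its points are algebraic, and Theorem \ref{count} gives
\begin{equation}\label{small}
[\Q(x):\Q]\le[K:\Q]\cdot|X(T)|\ll_{X,\varepsilon}T^{\varepsilon/2}\qquad\text{for all }x\in X(T).
\end{equation}
Let $x$ have a decomposition as in the statement, and put $T=\max d_i$. Proposition \ref{orbits} gives $[\Q(x):\Q]\geq c_gT^\varepsilon$. So $T$ is bounded, and the theorem follows from the finiteness of $X(T)$.
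\end{proof}

In particular, if $X$ is Hodge generic, then the points with such a decomposition are not Zariski dense in $X$. This is what the Zilber--Pink conjecture predicts.

\subsection{A natural question}
Rigidity was used only to contradict \eqref{small}. Consider any gluing group $G$ of level $p$. It maps onto $E_1[p]$ and injects into $\prod_{j>1}E_j[p]$. So $E_1[p]$ shares a Jordan--H\"older factor with some $E_j[p]$, $j>1$, as a Galois module over the field $L$ of Proposition \ref{orbits}.

Suppose that $X\setminus\Sigma$ had points of level $p$ with pairwise non-isogenous factors for infinitely many $p$. By \eqref{small} we would obtain such congruences between non-isogenous elliptic curves over fields of degree $p^{o(1)}$. Excluding them is a uniformity problem of Frey--Mazur type, and we do not solve it.

\begin{question}\label{quest}
Is $\bigcup_TX(T)$ finite when $X$ is the closed Torelli locus and $g\geq7$?
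\end{question}

\section{Application to curves}\label{appl}
Let $C$ be a smooth curve of genus $g\geq2$. As in \cite{AB}, we consider only coverings $f:C\to E$ that do not factor through an isogeny of degree greater than $1$. For these, $f^*$ embeds $E$ in $JC$ with exponent $\deg f$, and every elliptic curve in $JC$ arises in this way \cite[11.4.3 and 12.3.1]{BL}.

We call $g$ coverings \emph{complementary} if they give a decomposition of $JC$. This is automatic when the targets are pairwise non-isogenous. Let $\mathcal C_g(\bd)\subset\mathcal M_g$ be the set of curves with coverings of degrees $d_1,\dots,d_g$ onto pairwise non-isogenous elliptic curves.

\begin{theorem}\label{curves}
For every $g\geq2$ there is $N$ such that the following holds. Let $\mathcal R$ be the set of tuples $\bd$ whose entries have no prime factor less than $N$.
\begin{enumerate}
\item Let $g\le6$. Every admissible $\bd$ with $\gamma(\bd)\geq N$ is the tuple of degrees of complementary coverings of a curve of genus $g$. A tuple $\bd\in\mathcal R$ occurs if and only if it is admissible and $\gamma(\bd)>1$.
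\item Let $\bd\in\mathcal R$ be admissible with $\gamma(\bd)>1$. If $g\le5$, then $\mathcal C_g(\bd)$ contains the very general member of a family of positive dimension. If $g\geq6$, then $\mathcal C_g(\bd)$ is finite.
\item Let $g\geq7$. For every $\varepsilon>0$,
\[
\sum_{\bd\in\mathcal R,\ \max d_i\le T}|\mathcal C_g(\bd)|=O_{g,\varepsilon}(T^\varepsilon).
\]
If $p\geq N$ is prime, no curve in $\mathcal C_g(p,\dots,p)$ has a rigid gluing group.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $g\le6$. The existence statements in (1) and (2) follow from Proposition \ref{exponents} and Theorem \ref{nonempty}. Here we use that $\gamma(\bd)>1$ implies $\gamma(\bd)\geq N$ for $\bd\in\mathcal R$. Conversely, every decomposition of a Jacobian has $c(\Pi)>1$. By Proposition \ref{exponents}, its exponents are admissible and satisfy $\gamma(\bd)>1$.

Let $g\geq6$ and let $X$ be the closed Torelli locus. It is defined over $\Q$. Its codimension $\binom{g-2}{2}$ equals $g$ for $g=6$ and exceeds $g$ for $g\geq7$. Take $\Sigma$ from Lemma \ref{anomalous}. Choose $N$ larger than the numbers $N_S$ of Lemma \ref{special} for all components $S$ of $\Sigma$.

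Let $\bd\in\mathcal R$ and $C\in\mathcal C_g(\bd)$. For proper non-empty $I$, the number $d_I$ is greater than $1$ and all its prime factors are at least $N$. Hence $c(\Pi)\geq N$, and so $JC\notin\Sigma$. Thus $JC\in X(T)$ for $T\geq\max d_i$.

By Torelli's theorem $JC$ determines $C$. It also determines $\bd$ up to order, because the $E_i$ are pairwise non-isogenous. Theorem \ref{count} now gives the finiteness in (2) and the bound in (3). After increasing $N$, the last claim follows from Theorem \ref{finite} with $\varepsilon=1$.
\end{proof}

At prime level the change in genus $7$ takes a particularly simple form. Identify $\prod E_i[p]$ with $(\F_p^2)^g$ by symplectic bases. For a Lagrangian $G$, give $(E_1\times\dots\times E_g)/G$ its induced principal polarisation.

\begin{corollary}\label{prime}
Let $p$ be a prime that is large in terms of $g$. Let $G\subset(\F_p^2)^g$ be a Lagrangian subspace that is not a direct sum along a non-trivial partition of the planes.
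\begin{enumerate}
\item If $g\le6$, then $(E_1\times\dots\times E_g)/G$ is the Jacobian of a smooth curve for some choice of the $E_i$ and of the bases.
\item If $g\geq7$ and $G$ is rigid, then it is not a Jacobian for any choice of pairwise non-isogenous $E_i$ and of the bases. This applies to a proportion $1-O(1/p)$ of all $G$, including the group of Example \ref{theta}.
\end{enumerate}
\end{corollary}
\begin{proof}
A Lagrangian that contains a non-zero vector of one of the planes splits off that plane. So $G$ is a gluing group of level $p$. For proper non-empty $I$, the number $d_I$ is a power of $p$ different from $1$, so $c(\Pi)\geq p$. Part (1) follows from Theorem \ref{nonempty}. Part (2) follows from Theorem \ref{curves} and Lemma \ref{generic}.
\end{proof}

\begin{rem}
We end with two further consequences.
\begin{enumerate}
\item For $g\le6$, every large prime $p$ is the common degree of $g$ complementary coverings of a curve of genus $g$. For $g\geq7$, only $O(T^\varepsilon)$ primes $p\le T$ occur with pairwise non-isogenous targets.
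\item The hyperelliptic locus has codimension $\binom{g-1}{2}$ in $\cA_g$. So the proof of Theorem \ref{curves}(3) applies to hyperelliptic curves as soon as $g\geq5$.
\end{enumerate}
\end{rem}

\begin{thebibliography}{MPT}
\bibitem[AB]{AB} R. Auffarth, P. Bor\'owka, \emph{Non-simple polarised abelian surfaces and genus 3 curves with completely decomposable Jacobians}, arXiv:2111.11799.
\bibitem[Auf]{Auf} R. Auffarth, \emph{A completely decomposable modular Jacobian of dimension 1777}, arXiv:2611.16963.
\bibitem[BL]{BL} C. Birkenhake, H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.
\bibitem[Che]{Che} J. Chen, \emph{On the Coleman--Oort conjecture}, arXiv:2612.29287.
\bibitem[CP]{CP} E. Colombo, G. P. Pirola, \emph{Some density results for curves with non-simple Jacobians}, Math. Ann. 288 (1990).
\bibitem[CU]{CU} L. Clozel, E. Ullmo, \emph{\'Equidistribution de sous-vari\'et\'es sp\'eciales}, Ann. of Math. 161 (2005).
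\bibitem[DM]{DM} S. G. Dani, G. A. Margulis, \emph{Asymptotic behaviour of trajectories of unipotent flows on homogeneous spaces}, Proc. Indian Acad. Sci. Math. Sci. 101 (1991).
\bibitem[DO]{DO} C. Daw, M. Orr, \emph{Quantitative reduction theory and unlikely intersections}, Int. Math. Res. Not. (2022).
\bibitem[DR]{DR} C. Daw, J. Ren, \emph{Applications of the hyperbolic Ax--Schanuel conjecture}, Compos. Math. 154 (2018).
\bibitem[ES]{ES} T. Ekedahl, J.-P. Serre, \emph{Exemples de courbes alg\'ebriques \`a jacobienne compl\`etement d\'ecomposable}, C. R. Acad. Sci. Paris 317 (1993).
\bibitem[EtS]{EtS} S. Eterovi\'c, T. Scanlon, \emph{Likely intersections}, arXiv:2211.10592.
\bibitem[HP]{HP} P. Habegger, J. Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem[Ima]{Ima} H. Imai, \emph{On the Hodge groups of some abelian varieties}, K\=odai Math. Sem. Rep. 27 (1976).
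\bibitem[Lik]{Lik} \emph{On the likelihood of likely intersections}, arXiv:2612.07478.
\bibitem[LZ]{LZ} X. Lu, K. Zuo, \emph{The Oort conjecture on Shimura curves in the Torelli locus of curves}, arXiv:1405.4751.
\bibitem[MO]{MO} B. Moonen, F. Oort, \emph{The Torelli locus and special subvarieties}, Handbook of moduli II, International Press, 2013.
\bibitem[MPT]{MPT} N. Mok, J. Pila, J. Tsimerman, \emph{Ax--Schanuel for Shimura varieties}, Ann. of Math. 189 (2019).
\bibitem[MS]{MS} S. Mozes, N. Shah, \emph{On the space of ergodic invariant measures of unipotent flows}, Ergodic Theory Dynam. Systems 15 (1995).
\bibitem[OAI]{OAI} OpenAI, \emph{Elliptic squares and Zilber--Pink for curves in $\cA_2$}, preprint (2026), github.com/openai/math.
\bibitem[Orr]{Orr} M. Orr, \emph{Height bounds and the Siegel property}, Algebra Number Theory 12 (2018).
\bibitem[PS]{PS} Y. Peterzil, S. Starchenko, \emph{Definability of restricted theta functions and families of abelian varieties}, Duke Math. J. 162 (2013).
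\bibitem[Ser]{Ser} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).
\bibitem[Sil]{Sil} A. Silverberg, \emph{Fields of definition for homomorphisms of abelian varieties}, J. Pure Appl. Algebra 77 (1992).
\bibitem[TT]{TT} S. Tayou, N. Tholozan, \emph{Equidistribution of Hodge loci II}, Compos. Math. 159 (2023).
\end{thebibliography}

\end{document}
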